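\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Simple wavelet sets for integer dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an expansive $n\times n$ integer matrix and put $q=|\det A|$. A simple wavelet set of order $L$ is a finite union of convex sets that tiles $\R^n$ once under the powers of $A$ and $L$ times under integer translations. We show that if no power of $A$ is diagonalizable over $\Q$, then such a set exists exactly when $q-1$ divides $L$. In particular, one of order one exists exactly when $q=2$, which proves a conjecture of Merrill for all these matrices. For the remaining matrices we construct simple wavelet sets of every sufficiently large order.
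\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1997, Dai, Larson and Speegle \cite{DLS} discovered that every expansive dilation of $\R^n$ has an orthonormal wavelet basis generated by a single function. Their wavelets come from sets that are fundamental domains for two groups at once. To describe these sets, fix an $n\times n$ integer matrix $A$ which is \emph{expansive}, meaning that all its eigenvalues have modulus greater than $1$, and put $q:=|\det A|\ge2$. A measurable set $W\subset\R^n$ is a \emph{wavelet set of order $L\ge1$} for $A$ if
\begin{equation}\label{tiling}
\sum_{k\in\Z^n}\one_W(x+k)=L\qquad\text{and}\qquad\sum_{j\in\Z}\one_W(A^jx)=1\qquad(\text{a.e. }x\in\R^n).
\end{equation}
Such a $W$ splits into $L$ fundamental domains for $\Z^n$. Their indicator functions are the Fourier transforms of $L$ functions that generate an orthonormal wavelet basis, the dilation being the transpose of $A$. A wavelet set is called \emph{simple} if it is a finite union of convex sets.

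The general constructions of wavelet sets \cite{DLS}, \cite{BMM} are infinite processes, and they usually yield infinitely many pieces. Simple examples were found by Gabardo and Yu \cite{GY} and by Merrill \cite{Me1}, \cite{Me2}, among others. In \cite{Me2} Merrill obtained one, of order one, for each real expansive matrix that has a scalar power and whose singular values exceed $\sqrt n$. In \cite{Me1} she had exhibited some $2\times2$ matrices that have none. She conjectured \cite{Me2} that, apart from determinant $\pm2$, a simple wavelet set of order one exists if and only if some power of the matrix is scalar.

Here we study this problem for integer matrices, in all dimensions and for all orders. The answer is governed by the following property.

\begin{definition}
The matrix $A$ is \emph{virtually split} if $A^N$ is diagonalizable over $\Q$ for some $N\ge1$.
\end{definition}

We solve the problem completely when $A$ is not virtually split: the orders that occur are the multiples of $q-1$. When $A$ is virtually split, we show that all but finitely many orders occur. We do not determine the finitely many exceptions. In particular, for virtually split $A$ with $q>2$ we do not decide in general whether order one occurs. Example 3 below shows that it can occur even if no power of $A$ is scalar.

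The proof can be summarized in four points.

\begin{enumerate}[\bf 1.]
\item Let $T$ be the operator that sums a function on $\R^n/\Z^n$ over the fibers of $A$. A simple wavelet set of order $L$ gives an integer-valued step function $m$ on the torus with
\begin{equation}\label{consistency}
Tm=m+L.
\end{equation}
This is the consistency equation of Baggett, Medina and Merrill \cite{BMM}. Conversely, a solution $m\ge1$ gives a simple wavelet set. This is a finite version of a construction of Bownik, Rzeszotnik and Speegle \cite{BRS}.

\item If $q-1$ does not divide $L$, then $u:=m-L/(q-1)$ is a non-zero step function fixed by $T$. We take iterated jumps of $u$ along flags of subspaces. These are local versions of Hadwiger's translation invariants \cite{Ha}, which were applied to problems on tori by Grepstad and Lev \cite{GL} and by Lev and Liu \cite{LL}.

\item The matrix $A$ permutes the finitely many flags along which $u$ jumps. We deduce that $u$ has vertices, that they are rational, and that its edges point in $n$ independent rational directions fixed by a power of $A$. Hence $A$ is virtually split.

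\item For virtually split $A$ we solve \eqref{consistency} with $L=1$, allowing $m$ to take negative values. This reduces to an identity in a commutative ring. Adding constants to multiples of this signed solution gives positive solutions for all large $L$.
\end{enumerate}

To see the mechanism of point 3, suppose that $n=2$ and that $A$ has irrational eigenvalues of different moduli. Since $Tu=u$, every edge direction of $u$ is the image under $A$ of an edge direction of $u$. There are finitely many of them, so they are periodic, and hence they are eigendirections. In the same way, the vertices of $u$ are periodic points of $A$ on the torus, so they are rational. But a segment of irrational slope cannot join two rational points. Thus $u$ has no edges, and it is constant.

\section{The orders of simple wavelet sets}

From now on $A$ is an expansive $n\times n$ integer matrix and $q=|\det A|$. Our main result is the following.

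\begin{theorem}\label{Main}
\
\begin{enumerate}[$(i)$]
\item Every positive multiple of $q-1$ is the order of a simple wavelet set for $A$.
\item If $A$ is not virtually split, then the order of any simple wavelet set for $A$ is a multiple of $q-1$.
\item If $A$ is virtually split, then every sufficiently large integer is the order of a simple wavelet set for $A$.
\end{enumerate}
The sets in $(i)$ and $(iii)$ can be taken to be finite unions of convex polytopes at a positive distance from the origin.
\end{theorem}

Part $(i)$ is included for completeness. The order $q-1$ is the one furnished by a multiresolution analysis, and wavelet sets of this order were constructed in \cite{GH} for $q=2$ and in \cite{BRS} for all $q$. The content of the theorem lies in $(ii)$ and $(iii)$.

\subsection{Corollaries of Theorem \ref{Main}}

Taking $L=1$ gives Merrill's conjecture for all integer matrices that are not virtually split.

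\begin{corollary}\label{orderone}
If $A$ is not virtually split, then $A$ has a simple wavelet set of order one if and only if $q=2$.
\end{corollary}

For large orders we get a classification of all integer matrices.

\begin{corollary}
The matrix $A$ has simple wavelet sets of all sufficiently large orders if and only if $q=2$ or $A$ is virtually split.
\end{corollary}

The proof of $(ii)$ also applies to wavelets that do not come from sets. Auscher \cite{Au} showed that, under mild decay assumptions, a wavelet with continuous Fourier transform comes from a multiresolution analysis. On the line, Journ\'e's wavelet shows that piecewise continuity does not suffice. For matrices that are not virtually split it does suffice, at least in the band-limited case.

\begin{corollary}\label{MRA}
Suppose that $A$ is not virtually split, and that $\psi_1,\dots,\psi_L$ generate an orthonormal wavelet basis of $L^2(\R^n)$ for the transpose of $A$. Assume that $w:=\sum_{l}|\widehat\psi_l|^2$ has bounded support, is H\"older continuous near the origin, and is continuous outside finitely many hyperplanes. Then $q-1$ divides $L$, and the basis comes from a multiresolution analysis of multiplicity $L/(q-1)$.
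\end{corollary}

We prove this in \S\ref{end}. By Theorem~\ref{Main}~$(iii)$, the conclusion fails for every virtually split $A$ with $q>2$.

\subsection{Notation}

Sets and functions on $\R^n$ are identified when they agree almost everywhere. Polytopes are bounded. A \emph{polytopal set} is a finite union of convex polytopes, and a \emph{polytopal function} is a finite real linear combination of indicator functions of convex polytopes. A \emph{step function} is a function of the form
$$
\Per f(x):=\sum_{k\in\Z^n}f(x+k)\qquad\qquad(f\text{ polytopal}).
$$
Equivalently, it is a $\Z^n$-periodic function whose restriction to $[0,1)^n$ is polytopal.

For a $\Z^n$-periodic function $u$ we put
\begin{equation}\label{T}
Tu(x):=\sum_{d\in\Z^n/A\Z^n}u\big(A^{-1}(x+d)\big).
\end{equation}
Then $T1=q$, the operator attached to $A^N$ is $T^N$, and
\begin{equation}\label{TPer}
T(\Per f)=\Per(f\circ A^{-1}).
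\end{equation}
In particular, $T(\Per\one_S)=\Per\one_{AS}$, and $T$ preserves the integer-valued step functions.

\section{Examples}

\subsection{Dimension two}

Let $n=2$, $\tau:=\operatorname{tr}A$ and $\delta:=\det A$. If the eigenvalues of $A$ are irrational, then they are Galois conjugate. In that case $A$ is virtually split exactly when their ratio $\zeta$ is a root of unity. As $\tau^2/\delta=2+\zeta+\zeta^{-1}$, we find that $A$ is virtually split if and only if
$$
A\text{ is scalar},\quad\text{or}\quad\tau^2-4\delta\text{ is a non-zero square},\quad\text{or}\quad\tau^2\in\{0,\delta,2\delta,3\delta\}.
$$

\subsubsection{Example 1}
None of the matrices
$$
\begin{pmatrix}2&1\\0&2\end{pmatrix},\qquad
\begin{pmatrix}1&-2\\2&1\end{pmatrix},\qquad
\begin{pmatrix}3&1\\1&2\end{pmatrix}
$$
is virtually split. The orders of their simple wavelet sets are therefore the multiples of $3$, $4$ and $4$, respectively.

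\subsubsection{Example 2}
Let $A=\diag(2,3)$, so that $q-1=5$. Divide the torus into the $25$ squares $\frac15\big((i,j)+[0,1)^2\big)$, where $i,j\in\Z/5\Z$. Let $E_c$ and $F_c$ be the indicator functions of the unions of the squares with $j=2i+c$ and $j=3i+c$, respectively. The image of the square $(i,j)$ consists of the squares $(2i+s,3j+t)$ with $0\le s\le1$ and $0\le t\le2$. Counting them, we get
$$
TE_c=1+F_{3c+2}\qquad\text{and}\qquad TF_c=1+E_{3c}.
$$
Hence $m:=1+E_3+F_1$ satisfies $Tm=m+7$. Proposition~\ref{lift} turns $m$ into a simple wavelet set of order $7$.

\subsection{Dimension three}

\subsubsection{Example 3}
This example is a notched box of the kind used in \cite{Me2}. Put
$$
M(x_1,x_2,x_3):=(-2x_2,\,x_1,\,-2x_3),\qquad
\Lambda:=\{k\in\Z^3\ |\ k_1+k_2-k_3\equiv0\ (\mathrm{mod}\ 3)\}.
$$
Then $M\Lambda\subset\Lambda$. Let $Q:=[-\frac13,\frac23]^3$. The box $MQ$ contains $Q$, so $W:=MQ\smallsetminus Q$ tiles under the powers of $M$. Moreover, $W$ is the union of the translates of the unit cube $Q$ by $(-1,0,0)$, $(0,0,-1)$ and $(-1,0,-1)$. These three vectors represent $\Z^3/\Lambda$, so $W$ tiles under $\Lambda$.

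Writing $M$ in a basis of $\Lambda$, we obtain an integer matrix with $q=4$ that has a simple wavelet set of order one. Its eigenvalues are $\pm i\sqrt2$ and $-2$, so none of its powers is scalar. Thus Merrill's conjecture does not extend to all virtually split matrices.

\section{Construction of the sets}

\subsection{From step functions to wavelet sets}

\begin{lemma}\label{select}
Let $S\subset S'$ be polytopal sets, and let $v$ be an integer-valued step function with $\Per\one_S\le v\le\Per\one_{S'}$. Then there is a polytopal set $S''$ such that $S\subset S''\subset S'$ and $\Per\one_{S''}=v$.
\end{lemma}

\begin{proof}
Order $\Z^n$ lexicographically. For each $x\in[0,1)^n$, adjoin to $S$ the first $v(x)-\Per\one_S(x)$ points $x+k$ that lie in $S'\smallsetminus S$. The set of $k$ so chosen is constant on each cell of a finite arrangement of hyperplanes. Hence the resulting set is polytopal.
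\end{proof}

\begin{proposition}\label{lift}
Let $L\ge1$, and suppose that an integer-valued step function $m\ge1$ satisfies $Tm=m+L$. Then $A$ has a polytopal wavelet set of order $L$ at a positive distance from the origin.
\end{proposition}

\begin{proof}
Let $Q$ be a cube centered at the origin, and put $S_0:=\bigcup_{j\ge0}A^{-j}Q$. This set is polytopal, since $A^{-j}Q\subset Q$ for large $j$, and it satisfies $S_0\subset AS_0$. We take $Q$ so small that $m_0:=\Per\one_{S_0}\le1$.

Suppose we have a polytopal set $S_j\subset AS_j$ with $m_j:=\Per\one_{S_j}\le m$. Since $m_j\le Tm_j=\Per\one_{AS_j}$, Lemma~\ref{select} gives a polytopal set $S_{j+1}$ with
$$
S_j\subset S_{j+1}\subset AS_j\qquad\text{and}\qquad m_{j+1}=\min(m,Tm_j).
$$
Then $S_{j+1}\subset AS_{j+1}$, so the construction can be repeated.

We claim that $m_j=m$ for large $j$. As $m\ge1$, the subset of the torus where $m_j\neq0$ is the image of $A^jS_0$. Hence $m_j\ge1$ for large $j$. Now suppose that $m_j\ge\min(m,i)$ for some $i\ge1$, and consider the $q$ preimages $y$ of a point $x$ of the torus. If they all satisfy $m(y)\le i$, then $Tm_j(x)=Tm(x)\ge m(x)$. Otherwise $Tm_j(x)\ge i+(q-1)\ge i+1$. In both cases $m_{j+1}(x)\ge\min\big(m(x),i+1\big)$. The claim follows because $m$ is bounded.

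Let $S:=S_j$ for such a $j$, and put $W:=AS\smallsetminus S$. Since $S$ is a bounded neighborhood of the origin, the increasing family $\{A^iS\}_{i\in\Z}$ has union $\R^n$ and intersection $\{0\}$. This gives the second identity in \eqref{tiling}. The first one is $\Per\one_W=Tm-m=L$.
\end{proof}

\subsection{A signed solution}

The purpose of this subsection is to prove the next result, in which $m$ is allowed to be negative.

\begin{proposition}\label{signed}
If $A$ is virtually split, then there is an integer-valued step function $m$ with $Tm=m+1$.
\end{proposition}

We begin with an algebraic identity.

\begin{lemma}\label{ring}
Let $n\ge2$, let $a_1,\dots,a_n\ge2$ be integers with product $q$, and let $\ell\ge1$ be such that $a_i^\ell\equiv1\pmod{q-1}$ for all $i$. Let $R$ be the quotient of $\Z[t_1,\dots,t_n]$ by the relations
$$
t_1t_2\cdots t_n=1,\qquad\qquad(t_i-a_i)(t_i^\ell-1)=0\qquad(1\le i\le n).
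$$
Then $\prod_{i=1}^n(t_i^\ell-1)=0$ in $R$.
\end{lemma}

Such an $\ell$ exists because each $a_i$ is prime to $q-1$.

\begin{proof}
Put $y_i:=t_i^\ell-1\in R$ and $P_i:=a_i^\ell-1\in(q-1)\Z$. The $t_i$ are units, and
\begin{equation}\label{relations}
t_iy_i=a_iy_i,\qquad\qquad y_i(y_i-P_i)=0.
\end{equation}
Define
$$
c:=\prod_{i<n}a_i,\qquad y:=\prod_{i<n}y_i,\qquad y':=\prod_{i<n}(y_i-P_i),\qquad e:=\prod_{i<n}(1+y_i)-1.
$$
Expanded as a polynomial in $y_1,\dots,y_{n-1}$, the difference $y-y'$ has all its coefficients divisible by $q-1$. Let $h$ be the integer polynomial $(y-y')/(q-1)$.

Consider for the moment the ring
$$
R':=\Z[y_1,\dots,y_{n-1}]\big/\big(y_i(y_i-P_i)\ :\ 1\le i<n\big),
$$
in which the $y_i$ are indeterminates. There we have $ey=(c^\ell-1)y$ and $ey'=0$. Since $R'$ is a free $\Z$-module, it follows that
\begin{equation}\label{eh}
eh=Dy,\qquad\text{where}\qquad D:=\frac{c^\ell-1}{q-1}\in\Z.
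\end{equation}
By \eqref{relations}, the ring $R'$ maps to $R$. Hence \eqref{eh} also holds in $R$.

In $R$ we have $(1+e)t_n^\ell=1$, that is, $e=-t_n^{-\ell}y_n$. Thus $(t_n-a_n)e=0$, and \eqref{eh} gives $D(t_n-a_n)y=0$. On the other hand, $ct_ny=t_1\cdots t_ny=y$ by \eqref{relations}. Therefore
$$
0=cD(t_n-a_n)y=D(1-q)y=(1-c^\ell)y.
$$
Finally, $y_ny=t_n^\ell y-(ct_n)^\ell y=t_n^\ell(1-c^\ell)y=0$.
\end{proof}

\begin{lemma}\label{diagonal}
Proposition~\ref{signed} holds for $A=\diag(a_1,\dots,a_n)$ with all $a_i\ge2$.
\end{lemma}

\begin{proof}
Let $T_i$ be the operator \eqref{T} of multiplication by $a_i$, acting on the $i$-th variable. The $T_i$ commute, they preserve the integer-valued step functions, and $T=T_1\cdots T_n$. Take $\ell$ as in Lemma~\ref{ring}, with $\ell=1$ if $n=1$. Let $f_i(x_i)$ be the periodization of the indicator function of $[0,1/P_i)$, where $P_i=a_i^\ell-1$. Multiplication by $a_i^\ell$ maps this interval onto $[0,1+1/P_i)$, so
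$$
(T_i^\ell-1)f_i=1.
$$
This settles the case $n=1$.

For $n\ge2$ put $f(x):=\prod_if_i(x_i)$. The function $(T_i^\ell-1)f$ does not depend on $x_i$, so it is annihilated by $T_i-a_i$. Also $\prod_i(T_i^\ell-1)f=1$. By Lemma~\ref{ring}, there are integer polynomials $g,g_1,\dots,g_n$ with
$$
\prod_{i=1}^n(t_i^\ell-1)=(t_1\cdots t_n-1)\,g+\sum_{i=1}^ng_i\,(t_i-a_i)(t_i^\ell-1).
$$
Substituting $T_i$ for $t_i$ and applying both sides to $f$, we obtain $1=(T-1)m$ with $m:=g(T_1,\dots,T_n)f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{signed}]
Since $T^N-1=(T-1)(1+T+\dots+T^{N-1})$, we may replace $A$ by a power. So we assume that $A$ is diagonalizable over $\Q$ with positive eigenvalues. These are then integers $\ge2$.

The integers of the form $Tm-m$, with $m$ an integer-valued step function, form an ideal $I\subset\Z$. It contains $T1-1=q-1$. It is therefore enough to find, for each prime $p$ dividing $q-1$, an element of $I$ prime to $p$.

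Let $\Lambda_0\subset\Z^n$ be the lattice generated by a basis of integral eigenvectors. Put
$$
\Lambda_1:=p^{-\nu}\Lambda_0,\qquad\qquad\Lambda_2:=\Lambda_1\cap\Z^n,
$$
with $\nu$ so large that $\Lambda_2/\Lambda_0$ is the whole $p$-primary part of $\Z^n/\Lambda_0$. Then $[\Z^n:\Lambda_2]$ is prime to $p$, and $[\Lambda_1:\Lambda_2]$ is a power of $p$. Both lattices are mapped into themselves by $A$, so each has its own operator \eqref{T}.

As $\Lambda_1$ has a basis of eigenvectors, Lemma~\ref{diagonal} gives a $\Lambda_1$-periodic solution $m_1$ of $Tm_1=m_1+1$. Since $p\nmid q$, the matrix $A$ acts bijectively on $\Lambda_1/\Lambda_2$. Hence the natural map $\Lambda_2/A\Lambda_2\to\Lambda_1/A\Lambda_1$ is surjective. It is bijective, as both groups have order $q$. Thus the same representatives $d$ can be used in \eqref{T} for both lattices, and $m_1$ is also a solution for $\Lambda_2$.

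Now put
$$
m(x):=\sum_{k\in\Z^n/\Lambda_2}m_1(x+k).
$$
By \eqref{TPer}, this summation intertwines the operators $T$ of $\Lambda_2$ and of $\Z^n$. Hence $Tm-m=[\Z^n:\Lambda_2]$, which is prime to $p$.
\end{proof}

\section{Proof of Theorem~\ref{Main}}

\subsection{From wavelet sets to step functions}

\begin{lemma}\label{polytopal}
A simple wavelet set is polytopal.
\end{lemma}

\begin{proof}
The set $W$ has measure $L$, and a convex set of finite positive measure is bounded. So we may assume that $W$ is the union of compact convex sets $K_1,\dots,K_s$ with non-empty interiors. There are finitely many triples $(i,j,k)$, with $k\in\Z^n$, such that $K_i$ and $K_j+k$ intersect and have disjoint interiors. For each of them choose a separating hyperplane, and let $H$ be the union of these hyperplanes.

The set $W$ has finite perimeter. Let $x$ be a point of its reduced boundary, with outer normal $\nu$. Any $K_i$ containing $x$ lies in the half-space $\{x'\,|\,\langle x'-x,\nu\rangle\le0\}$, since otherwise $W$ would have positive density at $x$ on the other side.

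By \eqref{tiling}, the gradients of the functions $\one_{W+k}$ add up to zero. Hence almost every such $x$, for surface measure, lies on the reduced boundary of some $W+k$ with outer normal $-\nu$. Then $x$ belongs to two sets $K_i$ and $K_j+k$ with disjoint interiors, so $x\in H$. Thus the gradient of $\one_W$ is supported in $H$, and $\one_W$ is constant on each component of $\R^n\smallsetminus H$.
\end{proof}

In the next lemma the closure of $W$ is allowed to contain the origin.

\begin{lemma}\label{dimension}
If $A$ has a simple wavelet set of order $L$, then some integer-valued step function $m$ satisfies $Tm=m+L$.
\end{lemma}

\begin{proof}
Let $W$ be such a set, and put $S:=\bigcup_{j\ge1}A^{-j}W$. By \eqref{tiling}, the set $AS$ is the disjoint union of $S$ and $W$. So $m:=\Per\one_S$ satisfies $Tm=m+L$, and we only have to prove that $S$ is polytopal.

By Lemma~\ref{polytopal}, the set $S$ is bounded. Outside any cube centered at the origin it is polytopal, since only finitely many $A^{-j}W$ leave that cube. To study $S$ near the origin, choose a ball about $0$ on which $\one_W$ agrees with a function $c$ that is positively homogeneous of degree $0$. Let $Q$ be a cube centered at $0$ such that $A^{-j}Q$ lies in this ball for all $j\ge0$. By \eqref{tiling},
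$$
\one_S(x)=1-\sum_{j\ge0}\one_W(A^{-j}x)=1-\sum_{j\ge0}c(A^{-j}x)\qquad\qquad(\text{a.e. }x\in Q).
$$
The right-hand side is homogeneous of degree $0$. Thus $S\cap Q$ is the intersection of $Q$ with a cone. For almost every $t\in(\frac12,1)$, this cone meets each facet of $tQ$ in a polytopal set. Hence $S\cap Q$ is polytopal.
\end{proof}

\subsection{Iterated jumps}

For $0\le r\le n$, an \emph{$r$-flag} is a chain of linear subspaces
$$
\Phi=(V_r\subset V_{r+1}\subset\dots\subset V_n=\R^n),\qquad\qquad\dim V_i=i.
$$
We orient $\Phi$ by choosing, for each $r\le i<n$, one of the two open half-spaces of $V_{i+1}$ bounded by $V_i$.

Let $u$ be a polytopal function or a step function. We define a function $J_\Phi u$ on each affine subspace $F$ parallel to $V_r$, almost everywhere for the $r$-dimensional measure of $F$. For $r=n$, put $J_\Phi u:=u$. For $r<n$, let $\Phi^+:=(V_{r+1}\subset\dots\subset V_n)$, take $v$ in the chosen half of $V_{r+1}$, and put
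$$
J_\Phi u(x):=\lim_{t\downarrow0}\big(J_{\Phi^+}u(x+tv)-J_{\Phi^+}u(x-tv)\big).
$$
By induction, $J_\Phi u$ agrees on bounded parts of $F$ with a polytopal function on $F$. We always use the representative that is locally constant outside a locally finite union of polytopes of lower dimension, so the limits make sense. A change of orientation affects only the sign of $J_\Phi u$.

For a convex polytope $P$ of dimension $n$, the function $J_\Phi\one_P$ is a signed sum of indicator functions of $r$-dimensional faces of $P$. There is one term for each chain of faces parallel to $\Phi$. Moreover, $J_\Phi$ is linear and commutes with translations. For a step function $u$ this has two consequences.

\begin{enumerate}[(a)]
\item Let $\E_r(u)$ be the set of pairs $(\Phi,F)$ such that $J_\Phi u\ne0$ on $F$, where $\Phi$ is an unoriented $r$-flag and $F$ is taken modulo translation by $\Z^n$. Then $\E_r(u)$ is finite.
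\item On each $F$, the function $J_\Phi u$ is the periodization under $V_r\cap\Z^n$ of a polytopal function on $F$.
\end{enumerate}

\begin{lemma}\label{span}
Let $u$ be a step function with $\E_0(u)\ne\varnothing$. Then the lines $V_1$ of the flags occurring in $\E_0(u)$ span $\R^n$.
\end{lemma}

\begin{proof}
Let $(\Phi,z)\in\E_0(u)$ and $1\le i\le n-1$. We claim that there is $(\Phi',z)\in\E_0(u)$ such that $\Phi'$ differs from $\Phi$ exactly in its member of dimension $i$.

Let $\Psi:=(V_{i+1}\subset\dots\subset V_n)$, and let $x$ be a generic point of $z+V_{i-1}$. Near $x$, the function $J_\Psi u$ on $z+V_{i+1}$ is a piecewise constant function of the polar angle in the plane $V_{i+1}/V_{i-1}$. Fix an orientation of this plane. For each subspace $U$ of dimension $i$ between $V_{i-1}$ and $V_{i+1}$, orient $\Psi_U:=(V_{i-1}\subset U\subset V_{i+1}\subset\dots\subset V_n)$ compatibly with it and with $\Psi$. Then $J_{\Psi_U}u(x)$ is the sum of the counterclockwise jumps across the two rays of $U/V_{i-1}$. The jumps around a circle add up to zero, so
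$$
\sum_UJ_{\Psi_U}u=0\qquad\qquad\text{on }z+V_{i-1}.
$$
Apply to this identity the remaining jumps along $V_{i-2},\dots,V_0$, and evaluate at $z$. The term $U=V_i$ is non-zero. Hence so is some other term, which proves the claim.

Let $V$ be the span of the lines in the statement. Suppose that $V$ contains the $i$-dimensional member of every flag in $\E_0(u)$. With $\Phi'$ as above, we get $V_{i+1}=V_i+V_i'\subset V$. By induction on $i$, we conclude that $V=\R^n$.
\end{proof}

\subsection{Step functions fixed by $T$}

\begin{proposition}\label{rigid}
If there is a non-zero step function $u$ with $Tu=u$, then $A$ is virtually split.
\end{proposition}

\begin{proof}
Write $\E_r:=\E_r(u)$. We divide the proof into three steps.

\smallskip
\noindent\emph{Step 1. A power of $A$ fixes every element of every $\E_r$.}
Taking jumps in \eqref{T}, we find
\begin{equation}\label{jumpT}
J_{A\Phi}u(x)=\sum_{d\in\Z^n/A\Z^n}J_\Phi u\big(A^{-1}(x+d)\big),
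\end{equation}
where $A\Phi$ has the orientation transported from $\Phi$. So every element of $\E_r$ is the image of an element of $\E_r$ under the map $(\Phi,F)\mapsto(A\Phi,AF)$. As $\E_r$ is finite, this map permutes $\E_r$.

Choose $N\ge1$ such that $B:=A^N$ fixes every element of every $\E_r$ and preserves the orientations of their flags. Since $T^Nu=u$, formula \eqref{jumpT} holds with $B$ in place of $A$.

\smallskip
\noindent\emph{Step 2. The set $\E_0$ is not empty.}
We have $\E_n\ne\varnothing$ because $u\ne0$. Let $r$ be minimal with $\E_r\ne\varnothing$, and suppose that $r\ge1$. Take $(\Phi,F)\in\E_r$. Since $\E_{r-1}=\varnothing$, the function $J_\Phi u$ has no jump across any hyperplane of $F$. So it is a constant $c\ne0$ on $F$. By (b), the group $V_r\cap\Z^n$ must then have rank $r$.

Thus the image $\overline F$ of $F$ in $\R^n/\Z^n$ is a translate of a subtorus of dimension $r$. The matrix $B$ maps $\overline F$ onto itself as a covering of degree
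$$
\Delta:=\big|\det(B|_{V_r})\big|.
$$
We have $\Delta>1$ because $B$ is expansive and $r\ge1$.

Now consider \eqref{jumpT} for $B$, at a generic point $x\in F$. A subspace $B^{-1}(F+d)$ contributes only if it gives an element of $\E_r$ that is mapped to $(\Phi,F)$. By Step 1, it is then congruent to $F$ modulo $\Z^n$. So the non-zero terms correspond to the $\Delta$ preimages of $x$ in $\overline F$, and each of them equals $c$. We obtain $c=\Delta c$, a contradiction.

\smallskip
\noindent\emph{Step 3. The lines occurring in $\E_0$ are rational.}
If $(\Phi,z)\in\E_0$, then $Bz-z\in\Z^n$ by Step 1. Since $1$ is not an eigenvalue of $B$, it follows that
\begin{equation}\label{rational}
z\in\Q^n.
\end{equation}
Suppose that the line $V_1$ of $\Phi$ contains no non-zero rational vector. By (b), the function $J_{\Phi^+}u$ on the line $z+V_1$ has bounded support. It has a jump at $z$, so it has a second jump at some $z'\ne z$. Then $(\Phi,z')\in\E_0$. By \eqref{rational}, the vector $z'-z\in V_1$ is rational, which is a contradiction.

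\smallskip
By Step 2 and Lemma~\ref{span}, the lines occurring in $\E_0$ span $\R^n$. They are rational by Step 3, and they are invariant under $B$ by Step 1. Hence $B$ has a basis of rational eigenvectors.
\end{proof}

\subsection{End of the proof}\label{end}

For each integer $k\ge1$, the constant function $m=k$ satisfies $Tm=m+k(q-1)$. So $(i)$ follows from Proposition~\ref{lift}.

To prove $(ii)$, suppose that $A$ is not virtually split and has a simple wavelet set of order $L$. Take $m$ as in Lemma~\ref{dimension}, and put $u:=m-L/(q-1)$. Then
$$
Tu=m+L-\frac{qL}{q-1}=u.
$$
Proposition~\ref{rigid} gives $u=0$. As $m$ is integer-valued, $q-1$ divides $L$.

To prove $(iii)$, let $m_*$ be the signed solution given by Proposition~\ref{signed}. Write $L=j+k(q-1)$ with $0\le j\le q-2$, and put $m:=jm_*+k$. Then $Tm=m+L$. Moreover, $m\ge1$ as soon as $k\ge1+(q-2)\|m_*\|_\infty$. Proposition~\ref{lift} now gives a simple wavelet set of order $L$. This completes the proof of Theorem~\ref{Main}. \qed

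\begin{proof}[Proof of Corollary~\ref{MRA}]
Normalize the Fourier transform by $\widehat\psi(x)=\int\psi(y)e^{-2\pi i\langle x,y\rangle}dy$. Put
$$
s:=\sum_{j\ge1}w\circ A^j\qquad\text{and}\qquad m:=\Per s,
$$
so that $m$ is the dimension function of the wavelet basis. We use the following standard facts. Almost everywhere, $\Per w=L$, \ $\sum_{j\in\Z}w\circ A^j=1$, and $m$ is an integer (see \cite{BRS}). The basis comes from a multiresolution analysis of multiplicity $k$ if and only if $m=k$ almost everywhere (see \cite{CG}).

Since $s\circ A^{-1}=s+w$, we have $Tm=m+L$. The convergence of $\sum_jw\circ A^j$ forces $w(0)=0$. By H\"older continuity, the series in
$$
s=1-\sum_{j\ge0}w\circ A^{-j}
$$
converges uniformly near the origin, so $s$ is continuous there. Outside a neighborhood of the origin, the series defining $s$ has finitely many non-zero terms. Also, $s$ has bounded support.

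It follows that, on the unit cube, $m$ is continuous outside finitely many hyperplanes. Being integer-valued, it is a step function. Proposition~\ref{rigid}, applied to $m-L/(q-1)$, gives $m=L/(q-1)$.
\end{proof}

\end{document}
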